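\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bG}{\mathbf{G}}

\begin{document}

\title{Opportunistic Decoding for Gaussian Relay Networks with a Shared Backhaul}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies communication through relays that know the codebook, observe the source in independent Gaussian noises, and share a noiseless backhaul of total rate $B$. Once $B$ exceeds what the relays can decode, the capacity has been unknown. We propose a scheme in which the source sends many thin layers, each too fast for a typical relay, and each layer is announced by a relay whose noise happens to favor it. When the relays overhear the backhaul, this scheme achieves the capacity exactly in the limit of many relays. For a single-antenna source with signal-to-noise ratio $P$, the limit is $\min_{0<\alpha\le1}\{\frac{1-\alpha}{2}\log(1+P/\alpha)+\alpha B\}$, where $\alpha$ is the ratio of the noise of a virtual receiver to the background noise. The result extends to a multi-antenna source and to receivers that confer in order to decode a common message. In addition, the idea applies to Cover's channel, which has one relay and a one-way link. In the Gaussian case, a link of small rate $B$ is shown to raise the capacity by $B-\Theta(B^2)$. In the binary symmetric case, the Cover--El Gamal lower bound is shown to be strictly suboptimal.
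\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{eceiver} cooperation turns many noisy observations of one transmission into a single reliable decision. The observations are made at separate sites, so the cooperation must pass through a backhaul of finite rate. A relay that decodes the message uses the backhaul without waste, but limits the rate to what its own channel supports. A relay that quantizes removes this limit, but spends part of the backhaul on describing noise.

This paper is concerned with the exact tradeoff between these two effects. The main model has a source, many relays, and a central processor (CP). The relays take turns on a shared backhaul, which all of them can hear, as on a wireless medium or when the CP echoes what it receives. The relays may use the codebook in any way.

The sum backhaul constraint follows the model of Zhou and Yu \cite{ZY} for the uplink of a cloud radio access network. They set every quantization noise level to $\alpha$ times the background noise level, tune the single constant $\alpha$ to the backhaul, and decode successively. The loss from the backhaul cut is then just the rate spent on describing noise. This paper has a similar accounting and a similar noise level, but assigns the noise to a \emph{virtual} receiver. The virtual receiver gives an upper bound. Its optimality conditions also prescribe a layered code that meets the bound.

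\subsection{Related Work}

Communication through relays with digital links is studied in \cite{SSSK}, both for relays that know the codebook and for oblivious relays that do not. The oblivious capacity is characterized in \cite{EZCS}. For unrestricted relays, compress-and-forward is within a gap of the cut-set bound that is linear in the number of relays $L$ in \cite{ZY}, and logarithmic in $L$ in \cite{GHK}. Receivers that converse in order to decode a common message are introduced in \cite{DFK} and studied further in \cite{DS}. The capacity of that problem is open for Gaussian channels with independent noises.

For one relay whose channel is statistically identical to that of the destination, the problem is posed by Cover \cite{Cover}. The standard lower bound is the mixture of decode-and-forward and compress-and-forward in \cite[Theorem 7]{CEG}; a different combination appears in \cite{MHU}. A recently proposed general capacity formula is refuted in \cite{Shiu}. Upper bounds below the cut-set bound are derived in \cite{WO,WBO,LO,EGN}, and for the diamond channel in \cite{GLL}. To our knowledge, no scheme has been shown to meet these bounds, even in order of magnitude as the link rate vanishes.

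Our converse is the reverse hypercontractivity argument of Liu and \"Ozg\"ur \cite{LO}, applied to an auxiliary receiver in the sense of \cite{GN}. The main new element is the achievability. It is related to opportunistic relay selection \cite{BKRL}, but it selects on the noise realization, and needs no fading. It also borrows decoding with an erasure option \cite{Forney}, the fluctuations of the information density \cite{PPV}, and the device of reporting the index of an unusually large Gaussian sample \cite{HS}.

\subsection{Main Contributions}

For many relays, this paper determines the capacity at every power and every backhaul rate, for a source with any number of antennas (Theorem~\ref{thm:main}). It also determines the many-receiver capacity of the interactive decoding problem (Theorem~\ref{thm:coop}).

For one relay, this paper shows that the cut-set bound is achievable to first order in the link rate, and that the quadratic loss given by the known Gaussian converses has the correct order (Theorem~\ref{thm:single}). It follows that the Cover--El Gamal bound is not the capacity of the binary symmetric relay channel (Corollary~\ref{cor:bsc}).

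The exact formulas are limits in the number of relays, and their achievability uses overhearing. We do not determine the capacity for a fixed number of relays or for many relays with private links. The single-relay results need neither assumption.

\subsection{Paper Organization and Notation}

Section~\ref{sec:pre} gives the model, a converse inequality, and the coding scheme. Section~\ref{sec:many} treats many relays, and Section~\ref{sec:one} treats one relay. Section~\ref{sec:num} compares the rates numerically, and Section~\ref{sec:con} concludes.

Logarithms are natural, and rates are in nats per real channel use. Boldface letters are vectors or matrices. We write $|\cdot|$ for the determinant or cardinality, $\|\cdot\|$ for the Euclidean or Frobenius norm, and $\E$ for expectation. The cosine of two vectors is their normalized inner product.

\section{Preliminaries}
\label{sec:pre}

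\subsection{System Model}

A source with $d$ antennas maps a uniform message $M$ of rate $R$ to a matrix $\bX\in\mathbb{R}^{d\times n}$ with $\|\bX\|^2\le nP$. There are $J$ types of relays, with nonzero channel vectors $\bh_1,\ldots,\bh_J\in\mathbb{R}^d$, and $L$ relays of each type. Relay $l$, of type $j(l)$, receives
\begin{equation*}
\bY_l=\bh_{j(l)}^T\bX+\bZ_l .
\end{equation*}
All noise entries are independent $\mathcal{N}(0,1)$. Unequal background noise levels are absorbed in the $\bh_j$.

The relays then run a \emph{protocol}, which is a fixed finite sequence of turns. In turn $k$, a designated relay broadcasts $W_k\in\mathcal{W}_k$, a function of its observation and of the earlier messages. The backhaul constraint is $\sum_k\log|\mathcal{W}_k|\le nB$. The CP decodes from the transcript $W=(W_k)$.

Let $C_L(P,B)$ be the capacity. It is nondecreasing in $L$ and at most $B$, so it has a limit $C_\infty(P,B)$. Private links with sum rate $B$ are a special protocol, so every upper bound below applies to them.

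\subsection{The Cost of Describing Noise}

As in \cite{ZY}, the backhaul splits into information about the signal and information about the noise:
\begin{equation}\label{eq:split}
I(\bX;W)+H(W|\bX)=H(W)\le nB .
\end{equation}
The next proposition limits what the second term can buy. It uses Borell's inequality \cite{Borell} in the following form.

\begin{lemma}\label{lem:borell}
Let $0<a<1$, and let $\mathbf{N}\sim\mathcal{N}(0,a\mathbf{I})$ and $\bZ'\sim\mathcal{N}(0,(1-a)\mathbf{I})$ be independent. For measurable $f:\mathbb{R}^n\to[0,1]$,
\begin{equation*}
\E_{\mathbf{N}}\log\E_{\bZ'}f(\mathbf{N}+\bZ')\ge\frac{\log\E f(\mathbf{N}+\bZ')}{1-a}.
\end{equation*}
\end{lemma}

This is reverse hypercontractivity with exponents $0$ and $1-a$, followed by $f^{1-a}\ge f$.

\begin{prop}\label{prop:conv}
Let $\bQ\succ0$ satisfy $\bh_j^T\bQ\bh_j\le\alpha<1$ for all $j$. Let $\bV=\bX+\mathbf{N}$, where the columns of $\mathbf{N}$ are i.i.d.\ $\mathcal{N}(0,\bQ)$ and independent of everything else. For every code and every protocol, of any rate,
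\begin{equation}\label{eq:conv}
I(\bX;W)\le I(\bX;\bV)+\frac{\alpha}{1-\alpha}H(W|\bX).
\end{equation}
\end{prop}

\begin{IEEEproof}
A transcript $w$ occurs exactly when each relay's observation is consistent with that relay's messages in $w$. Its indicator is therefore a product $\prod_l f_{l,w}(\bY_l)$ of indicators, and
\begin{equation}\label{eq:product}
p(w|\mathbf{x})=\prod_l\E f_{l,w}(\bh_{j(l)}^T\mathbf{x}+\bZ_l).
\end{equation}
Put $a_l=\bh_{j(l)}^T\bQ\bh_{j(l)}$, take independent $\bZ_l'\sim\mathcal{N}(0,(1-a_l)\mathbf{I})$, and define
\begin{equation*}
\tilde p(w|\bv)=\prod_l\E f_{l,w}(\bh_{j(l)}^T\bv+\bZ'_l).
\end{equation*}
This is a probability mass function in $w$, since it describes the protocol run on simulated observations.

The noise $\mathbf{N}$ is independent of $(\bX,W)$. Applying Lemma~\ref{lem:borell} to each factor, and using $a_l\le\alpha$, gives
\begin{equation*}
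H(W|\bV)\le-\E\log\tilde p(W|\bV)\le\frac{H(W|\bX)}{1-\alpha}.
\end{equation*}
Finally, $I(\bX;W)\le I(\bX;\bV)+H(W|\bV)-H(W|\bX)$.
\end{IEEEproof}

\subsection{The Opportunistic Decoding Scheme}

The source superposes layers along directions $\bv_1,\bv_2,\ldots$, finitely many in all. Layer $i$ is assigned to relays of one type, with channel vector $\bg_i\in\{\bh_j\}$. These relays see the layer at power $p_i$ and the later layers at power $s_i$, where
\begin{equation*}
p_i=(\bg_i^T\bv_i)^2,\qquad s_i=\sum_{k>i}(\bg_i^T\bv_k)^2 .
\end{equation*}
The scheme waits for a relay whose noise amplifies the layer by a factor $1+t_i$. Define
\begin{equation}\label{eq:bdelta}
b_i=\frac12\cdot\frac{p_i(1+t_i)^2}{p_i(1+t_i)^2+s_i+1},\qquad \delta_i=\frac{t_i^2p_i}{2}.
\end{equation}
Here $b_i$ is the backhaul used by the layer, and $\delta_i$ is the part that serves only to identify the relay.

\begin{prop}\label{prop:ach}
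Suppose that $\sum_i\|\bv_i\|^2<P$, and that $t_i>0$ and $b_i>\delta_i$ for all $i$. Then
\begin{equation*}
C_\infty\Big(P,\sum_i b_i\Big)\ge\sum_i(b_i-\delta_i).
\end{equation*}
\end{prop}

\begin{IEEEproof}
Choose signs so that $\bg_i^T\bv_i=\sqrt{p_i}$. Fix a small $\eta>0$ and set
\begin{equation*}
K_i=\lfloor e^{n(b_i-\delta_i-3\eta)}\rfloor,\qquad L_i=\lceil e^{n(\delta_i+\eta)}\rceil .
\end{equation*}

\emph{Inner code.} Codebook $i$ has $K_i$ independent $\mathcal{N}(0,\mathbf{I}_n)$ words. The inner message $A$ selects one word $\bc_i$ from each codebook, and the source sends $\sum_i\bv_i\bc_i^T$. If this violates the power constraint, it sends zero. That event has vanishing probability and is counted as an error.

In stage $i$, $L_i$ relays with channel vector $\bg_i$ speak in order. Each subtracts the layers announced so far from its observation. If nobody has yet announced a word in this stage, it announces the first word of codebook $i$ whose cosine with its residual is at least $\sqrt{2(b_i-\eta)}$. Otherwise, or if there is no such word, it passes. The stage has at most $1+L_iK_i\le e^{n(b_i-\eta)}$ outcomes for large $n$. Hence $H(W)\le n\sum_i(b_i-\eta)$.

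\emph{Error analysis.} It suffices to bound the error of each stage with the true earlier layers subtracted. The residual of relay $l$ is then $\sqrt{p_i}\,\bc_i+\mathbf{S}+\bZ_l$, where $\mathbf{S}\sim\mathcal{N}(0,s_i\mathbf{I})$ is independent of $\bc_i$.

A wrong word has a uniform direction, independent of all residuals. A spherical cap of cosine $\rho$ has measure at most $e^{-n\rho^2/2}$ \cite[Lemma 2.2]{Ball}. So the probability that some wrong word passes at some relay is at most
\begin{equation}\label{eq:false}
L_iK_ie^{-n(b_i-\eta)}\le2e^{-n\eta}.
\end{equation}

The components of the $\bZ_l$ along $\bc_i$ are i.i.d.\ standard normal. Each exceeds $t_i\sqrt{np_i}$ with probability $e^{-n\delta_i-o(n)}$. Thus, with probability tending to one, one of the $L_i$ components does. Let $l_i$ be the first such relay. This selection is independent of $\mathbf{S}$ and of the noise components orthogonal to $\bc_i$.

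The residual of $l_i$ therefore has a component at least $(1+t_i)\sqrt{np_i}-o(\sqrt n)$ along $\bc_i$, and an orthogonal part of squared norm $n(s_i+1)+o(n)$. Its squared cosine with $\bc_i$ is at least $2b_i-o(1)$, so the true word passes. The overall error probability $\epsilon_n$ thus tends to zero.

\emph{Outer code.} Fix codebooks with error probability at most $\epsilon_n$. They define a discrete memoryless channel from $A$ to $W$. By Fano's inequality, uniform $A$ gives
\begin{equation*}
I(A;W)\ge(1-\epsilon_n)\sum_i\log K_i-\log2 .
\end{equation*}
Use this channel $N$ times with an i.i.d.\ uniform random code, and run the $N$ protocols in parallel. The earlier turns are known to everyone. So the $N$ messages of turn $k$ can be sent in $NH(W_k|W^{k-1})+o(N)$ nats, with vanishing failure probability. The total is $NH(W)+o(N)$, which meets the backhaul constraint. Let $N\to\infty$, then $n\to\infty$ with $L\ge\max_iL_i$, and then $\eta\to0$.
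\end{IEEEproof}

\section{Capacity with Many Relays}
\label{sec:many}

\subsection{Optimal Noise Level of the Virtual Receiver}

Proposition~\ref{prop:conv} leaves the covariance $\bQ$ free. Its best choice is expressed through
\begin{equation}\label{eq:psi}
\Psi(P)=\max_{\omega_j\ge0,\ \sum_j\omega_j=P}\ \frac12\log\Big|\mathbf{I}+\sum_j\omega_j\bh_j\bh_j^T\Big| .
\end{equation}
This is the sum capacity of the broadcast channel from the source to one relay of each type. The following construction is the usual uplink--downlink duality \cite{VJG,VT}.

\begin{lemma}\label{lem:kkt}
For $P,\alpha>0$, there are $\bQ\succ0$, a multiple $\bT_0$ of the identity, and $\lambda_j\ge0$ such that:
\begin{enumerate}
\item $\bh_j^T\bQ\bh_j\le\alpha$, with equality whenever $\lambda_j>0$;
\item $\bQ^{-1}=\bT_0^{-1}+\sum_j\lambda_j\bh_j\bh_j^T$;
\item $\Tr(\bT_0-\bQ)=P$;
\item $\frac12\log(|\bT_0|/|\bQ|)=\Psi(P/\alpha)$.
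\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $\omega_j$ attain $\Psi(P/\alpha)$, and put $\bG=\mathbf{I}+\sum_j\omega_j\bh_j\bh_j^T$. The Karush--Kuhn--Tucker condition gives $\nu>0$ with $\bh_j^T\bG^{-1}\bh_j\le\nu$, and with equality when $\omega_j>0$. Take
\begin{equation*}
\bQ=\frac{\alpha}{\nu}\bG^{-1},\qquad\bT_0=\frac{\alpha}{\nu}\mathbf{I},\qquad\lambda_j=\frac{\nu\omega_j}{\alpha}.
\end{equation*}
Properties 1), 2) and 4) are immediate. For 3), use $\Tr(\mathbf{I}-\bG^{-1})=\sum_j\omega_j\bh_j^T\bG^{-1}\bh_j=\nu P/\alpha$.
\end{IEEEproof}

Property 1) resembles the proportional rule of \cite{ZY}. Along the channel of every relay type that is used, the virtual noise equals $\alpha$ times the background noise.

\subsection{Exact Capacity}

\begin{thm}\label{thm:main}
For all $P,B>0$ and all channel vectors,
\begin{equation}\label{eq:main}
C_\infty(P,B)=\min_{0<\alpha\le1}\big\{(1-\alpha)\Psi(P/\alpha)+\alpha B\big\}.
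\end{equation}
In particular, the right side bounds $C_L(P,B)$ for every $L$.
\end{thm}

\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

The achievability proof moves from $\bT_0$ to $\bQ$ in small rank-one steps, following property 2), and each step becomes one layer. In the limit of small steps, the layers meet the upper bound with equality.

For a single-antenna source with unit gain, $\Psi(P)=\frac12\log(1+P)$. In general, the minimum in (\ref{eq:main}) equals $B$ when $B\le\Psi(P)$. Beyond this point the cut-set bound is loose, and the capacity grows only logarithmically in $B$.

\subsection{Cooperative Decoding of a Common Message}

We now remove the CP and consider the problem of \cite{DFK,DS}. There are $L$ receivers $\bY_l=\bX+\bZ_l$ of a single-antenna source. They run a protocol of total rate $B$. Every receiver must then decode $M$ from the transcript and its own observation. Let $D_L(P,B)$ be the capacity, and put $C=\frac12\log(1+P)$.

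\begin{thm}\label{thm:coop}
For all $P,B>0$,
\begin{multline*}
\lim_{L\to\infty}D_L(P,B)\\
=\min_{0<\alpha\le1}\Big\{\frac{1-\alpha}{2}\log\Big(1+\frac P\alpha\Big)+\alpha(B+C)\Big\}.
\end{multline*}
\end{thm}

\begin{IEEEproof}
See Appendix~\ref{app:coop}.
\end{IEEEproof}

The only change to the scheme is Wyner--Ziv binning of the announcements. The listeners' own observations save exactly $C$ nats of backhaul.

\section{One Relay with a Low-Rate Link}
\label{sec:one}

\subsection{Problem Formulation}

In Cover's problem \cite{Cover}, the destination output $Y$ and the relay output $Y_1$ are conditionally i.i.d.\ given the input $X$. The relay has a one-way link of rate $B$ to the destination. Let $C$ be the capacity from $X$ to $Y$, and let $C_{\rm r}(B)$ be the capacity with the relay. The cut-set bound gives $C_{\rm r}(B)\le C+B$.

Specialized to this channel, the lower bound of \cite[Theorem 7]{CEG} is at most
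\begin{multline}\label{eq:ceg}
R_{\rm CEG}(B)=\sup\Big[I(X;Y)+\min\big\{I(X;\hat Y|Y,U),\\
B-I(Y_1;\hat Y|X,U)\big\}\Big],
\end{multline}
where the supremum is over $p(u,x)p(\hat y|y_1,u)$. The auxiliary $U$ is decoded by the relay. Since $I(U;Y_1)=I(U;Y)$, this costs nothing, but by itself it gains nothing. In the Gaussian case, compress-and-forward with Gaussian input and quantizer gains only $\frac{P}{1+2P}B+o(B)$, which is less than half of the link rate.

\subsection{Capacity to First Order}

Let $\imath(x;y)$ be the information density under a capacity-achieving input.

\begin{thm}\label{thm:single}
Let the channel be Gaussian with a power constraint, or discrete memoryless with $\E\,\mathrm{Var}(\imath(X;Y)|X)>0$. There are $\kappa,B_0>0$, depending on the channel, such that
\begin{equation}\label{eq:lower}
C_{\rm r}(B)\ge C+B-\kappa B^2,\qquad 0<B\le B_0 .
\end{equation}
In the Gaussian case, $C_{\rm r}(B)\le C+B-B^2/4$ for $B\le1$. Hence $C_{\rm r}(B)=C+B-\Theta(B^2)$ as $B\to0$.
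\end{thm}

\begin{IEEEproof}
See Appendix~\ref{app:single}.
\end{IEEEproof}

Upper bounds of this order follow from \cite{WO,WBO,LO}, and the new part is (\ref{eq:lower}). The source uses short codes of length $n$ and rate $C$. With constant probability, the relay can decode such a code while the destination lacks $\sqrt n$ nats. Reporting whether this happened costs only $O(1)$ nats.

Short codes would normally lose rate on the direct link. Here that loss is recovered in full, because the choice of the short codebook itself carries data.

\subsection{Suboptimality of the Cover--El Gamal Bound}

\begin{cor}\label{cor:bsc}
For the binary symmetric channel with crossover probability $0<\gamma<1/2$,
\begin{equation*}
R_{\rm CEG}(B)\le C+(1-2\gamma)B<C_{\rm r}(B)
\end{equation*}
for all sufficiently small $B>0$.
\end{cor}

\begin{IEEEproof}
The second inequality follows from (\ref{eq:lower}). For the first, condition on $U=u$. The posterior odds of $X$ given $Y_1=1$ and given $Y_1=0$ differ by the factor $((1-\gamma)/\gamma)^2$. The two posteriors are therefore within $1-2\gamma$ in total variation, whatever the prior.

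This Dobrushin coefficient bounds the contraction of relative entropy through the channel from $Y_1$ to $X$ \cite{Cohen}. Hence
\begin{equation*}
I(X;\hat Y|U)\le(1-2\gamma)I(Y_1;\hat Y|U).
\end{equation*}
Put $\beta=I(X;\hat Y|Y,U)$ and $\delta=I(Y_1;\hat Y|X,U)$. Since $I(Y_1;\hat Y|U)=I(X;\hat Y|U)+\delta$ and $\beta\le I(X;\hat Y|U)$, we obtain $2\gamma\beta\le(1-2\gamma)\delta$. Then
\begin{equation*}
\min\{\beta,B-\delta\}\le2\gamma\beta+(1-2\gamma)(B-\delta)\le(1-2\gamma)B .
\end{equation*}
\end{IEEEproof}

\section{Numerical Comparison}
\label{sec:num}

Consider a single-antenna source with unit gain. With a common quantization noise level $q$, the Wyner--Ziv scheme of \cite{ZY} achieves $R=\frac12\log(1+\frac{LP}{1+q})$ with backhaul $B=R+\frac L2\log(1+\frac1q)$. As $L\to\infty$, its rate solves
\begin{equation*}
R=\tfrac12\log\big(1+2P(B-R)\big).
\end{equation*}
Table~\ref{tab} compares this rate with the capacity. The gain reflects both codebook knowledge and overhearing, neither of which that scheme uses. For fixed $P$, the difference tends to $1/2$ nat as $B\to\infty$.

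\begin{table}[t]
\centering
\caption{Rates in Nats for $P=1$ and $L\to\infty$}
\label{tab}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Backhaul $B$ (cut-set bound) & 0.5 & 1 & 2 & 5 & 10\\ \hline
Decode-and-forward & 0.35 & 0.35 & 0.35 & 0.35 & 0.35\\ \hline
Wyner--Ziv compression & 0.22 & 0.40 & 0.65 & 1.09 & 1.45\\ \hline
Capacity (\ref{eq:main}) & 0.48 & 0.77 & 1.10 & 1.58 & 1.95\\ \hline
\end{tabular}
\end{table}

At low power, with $B/P\ge1/2$ fixed, (\ref{eq:main}) is asymptotic to $\sqrt{2PB}-P/2$. If $\rho\ge1$ backhaul bits are allowed per information bit, the minimum energy per bit is therefore
\begin{equation*}
E_b/N_0=\big(\sqrt\rho-\sqrt{\rho-1}\big)^2\log2 .
\end{equation*}
For $\rho=2$, this is about $7.7$ dB below the single-receiver limit.

\section{Conclusion}
\label{sec:con}

This paper shows that relays can exploit favorable noise realizations to decode at rates above their own capacity, and that the price is the rate needed to say which relay succeeded. With many relays on a shared backhaul, this price matches exactly the converse given by a virtual receiver whose noise is proportional to the background noise. With one relay, it matches the Gaussian converse in order, and it beats the Cover--El Gamal bound on the binary symmetric channel.

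The many-relay scheme uses a number of relays that is exponential in the inner block length, and we give no rate of convergence in $L$. Whether (\ref{eq:main}) is achievable with private links, and the best constant in (\ref{eq:lower}), remain open.

\appendices

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\emph{Converse.} The case $\alpha=1$ is the bound $R\le B$. For $\alpha<1$, take $\bQ$ and $\bT_0$ from Lemma~\ref{lem:kkt}, and let $\mathbf{K}=\frac1n\E\bX\bX^T$. By property 3), $\Tr(\mathbf{K}+\bQ)\le\Tr\,\bT_0$. Since $\bT_0$ is a multiple of the identity, the arithmetic--geometric mean inequality gives $|\mathbf{K}+\bQ|\le|\bT_0|$. Hence
\begin{equation*}
I(\bX;\bV)\le\frac n2\log\frac{|\mathbf{K}+\bQ|}{|\bQ|}\le n\Psi(P/\alpha).
\end{equation*}
Substituting (\ref{eq:split}) in (\ref{eq:conv}) yields
\begin{equation*}
I(\bX;W)\le n(1-\alpha)\Psi(P/\alpha)+n\alpha B .
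\end{equation*}
Fano's inequality completes the converse.

\emph{Choice of layers.} Fix $0<\alpha<1$ and $0<P'<P$, and apply Lemma~\ref{lem:kkt} with $P'$. Form a list $(\bg_i,\varepsilon_i)$ that contains $m$ copies of $(\bh_j,\lambda_j/m)$ for each $j$ with $\lambda_j>0$. Define
\begin{equation*}
\bT_i^{-1}=\bT_{i-1}^{-1}+\varepsilon_i\bg_i\bg_i^T .
\end{equation*}
By property 2), the last of these matrices is $\bQ$. Each difference $\bT_{i-1}-\bT_i$ is positive semidefinite of rank one, and we write it as $\bv_i\bv_i^T$. Property 3) gives $\sum_i\|\bv_i\|^2=P'$.

Put $\tau_i=\bg_i^T\bT_i\bg_i$. The layers after $i$ have total covariance $\bT_i-\bQ$, so property 1) gives
\begin{equation*}
s_i=\tau_i-\alpha,\qquad \bg_i^T\bT_{i-1}\bg_i=\tau_i+p_i .
\end{equation*}
The rank-one update formulas give
\begin{equation}\label{eq:rankone}
p_i=\varepsilon_i\tau_i(\tau_i+p_i),\qquad\frac{|\bT_{i-1}|}{|\bT_i|}=1+\frac{p_i}{\tau_i}.
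\end{equation}
Both $\tau_i$ and $\tau_i+p_i$ lie in $[\alpha,\bg_i^T\bT_0\bg_i]$. Thus $p_i=\Theta(1/m)$, uniformly in $i$.

\emph{Rates of the layers.} Choose $t_i=(1-\alpha)/\tau_i$, so that $1+t_i=(s_i+1)/\tau_i$. Then (\ref{eq:bdelta}) becomes
\begin{equation*}
b_i=\frac{p_i(\tau_i+1-\alpha)}{2\tau_i^2}+O(m^{-2}),\qquad\delta_i=\frac{p_i(1-\alpha)^2}{2\tau_i^2}.
\end{equation*}
It follows that
\begin{equation}\label{eq:ri}
b_i-\delta_i=\frac{p_i(\tau_i+\alpha(1-\alpha))}{2\tau_i^2}+O(m^{-2}),
\end{equation}
which is positive for large $m$. Moreover,
\begin{align*}
(b_i-\delta_i)-\alpha b_i&=\frac{(1-\alpha)p_i}{2\tau_i}+O(m^{-2})\\
&=\frac{1-\alpha}{2}\log\frac{|\bT_{i-1}|}{|\bT_i|}+O(m^{-2}),
\end{align*}
where the last step uses (\ref{eq:rankone}). There are at most $Jm$ layers. Summing, and using property 4), gives
\begin{equation}\label{eq:sum}
\sum_i(b_i-\delta_i)-\alpha\sum_ib_i=(1-\alpha)\Psi(P'/\alpha)+O(1/m).
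\end{equation}
Apply Proposition~\ref{prop:ach}, and let $m\to\infty$ and $P'\to P$. For every $0<\alpha<1$,
\begin{equation}\label{eq:support}
\sup_{B'\ge0}\big[C_\infty(P,B')-\alpha B'\big]\ge(1-\alpha)\Psi(P/\alpha).
\end{equation}

\emph{Choice of $\alpha$.} By time sharing, $C_\infty(P,\cdot)$ is concave. It is also finite and nondecreasing. So at the given $B>0$ it has a supporting line of some slope $\alpha\ge0$, and $B'=B$ maximizes $C_\infty(P,B')-\alpha B'$.

If $0<\alpha<1$, then (\ref{eq:support}) gives $C_\infty(P,B)\ge(1-\alpha)\Psi(P/\alpha)+\alpha B$. If $\alpha\ge1$, comparison with $B'=0$ gives $C_\infty(P,B)\ge B$. The slope $0$ is impossible, because (\ref{eq:support}) shows that $C_\infty(P,\cdot)$ is unbounded. In every case, $C_\infty(P,B)$ is at least the minimum in (\ref{eq:main}).

\section{Proof of Theorem~\ref{thm:coop}}
\label{app:coop}

\emph{Converse.} Some receiver, say receiver 1, sends at most $nB/L$ nats. By the product form (\ref{eq:product}), the observations are independent given $\bX$ and any initial part of the transcript. Only the turns of receiver 1 therefore contribute to $I(W;\bY_1|\bX)$, which is at most $nB/L$. Fano's inequality gives
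\begin{align}
nR-o(n)&\le I(\bX;\bY_1)+H(W)-H(W|\bX,\bY_1)\nonumber\\
&\le n(C+B+B/L)-H(W|\bX).\label{eq:coop1}
\end{align}

Now append the decision of receiver 1 to the transcript, as one more turn. By Fano's inequality, this increases the conditional entropy given $\bX$ by only $o(n)$. Proposition~\ref{prop:conv} with $\bQ=\alpha$ gives
\begin{equation}\label{eq:coop2}
nR-o(n)\le\frac n2\log\Big(1+\frac P\alpha\Big)+\frac{\alpha}{1-\alpha}H(W|\bX).
\end{equation}
Eliminating $H(W|\bX)$ between (\ref{eq:coop1}) and (\ref{eq:coop2}) yields
\begin{equation}\label{eq:coop3}
R\le\frac{1-\alpha}{2}\log\Big(1+\frac P\alpha\Big)+\alpha\Big(B+\frac BL+C\Big).
\end{equation}
For $\alpha=1$, this follows from (\ref{eq:coop1}) alone. Let $L\to\infty$.

\emph{Achievability.} Use the layers of Appendix~\ref{app:main}, for which now $\sum_ip_i=P'$ and $s_i=\sum_{k>i}p_k$. Put
\begin{equation*}
\zeta=\max_k(2t_k+t_k^2)p_k,\qquad u_i=\frac{p_i}{2(p_i+s_i+1+\zeta)}.
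\end{equation*}
Since $\zeta=O(1/m)$, a Riemann sum gives
\begin{equation}\label{eq:riemann}
\sum_iu_i=\tfrac12\log(1+P')+O(1/m).
\end{equation}
By (\ref{eq:ri}) and $s_i+1>\tau_i$, we have $u_i<b_i-\delta_i$ for large $m$.

Cut codebook $i$ into bins of $\lfloor e^{n(u_i-2\eta)}\rfloor$ words, the last bin possibly being smaller. A speaker uses the same test as in Proposition~\ref{prop:ach}, but announces only the bin. Each receiver then subtracts the first word in that bin whose cosine with its residual is at least $\sqrt{2(u_i-\eta)}$, if there is one. For large $n$, stage $i$ has at most $e^{n(b_i-u_i+\eta)}$ outcomes.

We analyze each stage with the correct bins supplied for all earlier stages. Some receivers may have subtracted wrong words. Their residuals are still independent of the wrong words of codebook $i$, so (\ref{eq:false}) remains valid.

Next consider either a fixed receiver, or the receiver $l_k$ selected in the proof of Proposition~\ref{prop:ach} for a stage $k>i$. Suppose it has subtracted the first $i-1$ layers correctly. Its selection is independent of the wrong words, so a wrong word in the bin passes with probability at most $e^{-n\eta}$.

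The noise of $l_k$ has component $t_k\sqrt{np_k}(1+o(1))$ along $\bc_k$, and is otherwise standard Gaussian. In both cases, the residual therefore has inner product $n\sqrt{p_i}+o(n)$ with $\bc_i$, and squared norm at most $n(p_i+s_i+1+\zeta)+o(n)$. Its squared cosine with $\bc_i$ is at least $2u_i-o(1)$, so the true word passes.

By induction on $i$, receiver $l_k$ has the correct residual at stage $k$. Hence all announcements are correct with probability tending to one. A fixed receiver also recovers all layers from the correct bins with probability tending to one. For fixed codebooks, this last probability is the same for every receiver. One choice of codebooks thus serves all receivers, including any number of silent ones.

The outer code of Proposition~\ref{prop:ach}, used at a rate below $\min_lI(A;W,\bY_l)$, now applies. Let $D(B')=\liminf_LD_L(P,B')$. Equations (\ref{eq:sum}) and (\ref{eq:riemann}) give, for $0<\alpha<1$,
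\begin{equation*}
\sup_{B'\ge0}[D(B')-\alpha B']\ge\frac{1-\alpha}{2}\log\Big(1+\frac P\alpha\Big)+\alpha C .
\end{equation*}
The function $D$ is finite, concave and nondecreasing, and $D(0)\ge C$. The supporting-line argument of Appendix~\ref{app:main} completes the proof.

\section{Proof of Theorem~\ref{thm:single}}
\label{app:single}

\emph{Upper bound.} The destination is a silent receiver, so (\ref{eq:coop3}) holds without the term $B/L$. For $\alpha\ge1/2$,
\begin{equation*}
\tfrac12\log(1+P/\alpha)\le C+\tfrac12\log(1/\alpha)\le C+1-\alpha .
\end{equation*}
Taking $\alpha=1-B/2$ gives $R\le C+B-B^2/4$.

\emph{The quantizer.} Treat $n$ channel uses as one symbol. Let $K=\lceil e^{nC}\rceil$, and let $U=(\bc_1,\ldots,\bc_K)$ be a list of independent words with i.i.d.\ capacity-achieving entries. Let $A$ be an independent uniform index, and put $\bX=\bc_A$. Then $\bX$ is itself i.i.d., so $I(\bX;\bY)=nC$.

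Extend $\imath$ additively to words. Define $\hat Y$ as the smallest $a$ with
\begin{equation*}
\imath(\bc_a;\bY_1)>\log K+\sqrt n ,
\end{equation*}
and put $\hat Y=0$ if there is none. A word independent of $\bY_1$ has information density above $t$ with probability at most $e^{-t}$. So some $a\ne A$ passes with probability at most $e^{-\sqrt n}$. Distinguishing the cases $\hat Y=0$, $\hat Y=A$, and the rest gives, for large $n$,
\begin{equation}\label{eq:noise}
\begin{split}
H(\hat Y|\bX,U)&=H(\hat Y|A,U)\\
&\le\log3+e^{-\sqrt n}\log K\le2 .
\end{split}
\end{equation}

\emph{The information in $\hat Y$.} The sum and the difference of $\imath(X;Y_1)$ and $\imath(X;Y)$ are uncorrelated by symmetry. Each has finite variance, at least $2\E\,\mathrm{Var}(\imath(X;Y)|X)$. This is positive, also in the Gaussian case. The pair therefore has a nonsingular covariance. By the central limit theorem, the event
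\begin{equation*}
\imath(\bX;\bY_1)>\log K+\sqrt n,\qquad\imath(\bX;\bY)\le\log K-\sqrt n
\end{equation*}
has probability tending to some $\pi_0>0$.

Let $\mathcal{L}(\bY,U)$ be the set of $a\ge1$ with $\Pr(\hat Y=a|\bY,U)>e^{-\sqrt n/2}$. It has at most $e^{\sqrt n/2}$ elements. Write $p(\mathbf{y})$ for the i.i.d.\ output density, or mass function. If $\imath(\bc_a;\mathbf{y})\le\log K-\sqrt n$, then $p(\mathbf{y}|\bc_a)/K\le e^{-\sqrt n}p(\mathbf{y})$. Summing over $a\in\mathcal{L}(\mathbf{y},U)$ and integrating gives
\begin{equation*}
\Pr\big(A\in\mathcal{L},\ \imath(\bX;\bY)\le\log K-\sqrt n\big)\le e^{-\sqrt n/2}.
\end{equation*}
Thus $\hat Y=A\notin\mathcal{L}$ with probability at least $\pi_0-o(1)$. On this event, the conditional probability of $\hat Y$ given $(\bY,U)$ is at most $e^{-\sqrt n/2}$. Hence, for large $n$,
\begin{equation}\label{eq:signal}
H_n:=H(\hat Y|\bY,U)\ge\pi_0\sqrt n/3 .
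\end{equation}

\emph{The code.} Apply the scheme of \cite{CEG} to these symbols. A superposition code has cloud centers drawn from the law of $U$, at a rate below $I(U;\bY)=I(U;\bY_1)$. Both receivers decode the cloud center.

The relay computes $\hat Y$ on a fraction $\theta$ of the symbols. It sends these values by Slepian--Wolf coding, at $\theta H_n$ nats per symbol. The destination recovers them first, and then decodes the satellite codeword. The total rate per symbol is
\begin{multline*}
I(U;\bY)+I(\bX;\bY|U)+\theta I(\bX;\hat Y|\bY,U)\\
=nC+\theta\big(H_n-H(\hat Y|\bX,U)\big).
\end{multline*}
In the Gaussian case, idling for an arbitrarily small fraction of the time enforces the power constraint.

For small $B$, choose $n=\lfloor(\pi_0/3B)^2\rfloor$. Then $nB\le H_n$ by (\ref{eq:signal}), so $\theta$ may approach $nB/H_n\le1$. By (\ref{eq:noise}), the rate per channel use approaches at least
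\begin{equation*}
C+B-\frac2n\ge C+B-\frac{36}{\pi_0^2}B^2 .
\end{equation*}
This proves (\ref{eq:lower}).

\end{document}
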